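\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sat}{{\rm sat}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\mc}{\mathcal}

\newenvironment{pfct}[1]{\noindent{\bf Proof of #1.\,}}{\hfill$\Box$ \\}

\begin{document}
\title{The induced saturation number of the butterfly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The butterfly $\bowtie$ is the 4-point poset in which two incomparable elements lie below two other incomparable elements. Its induced saturation number $\sat^*(n,\bowtie)$ is the least size of a family of subsets of $[n]$ that is maximal subject to having no induced butterfly. Determining this number is a problem that goes back to Ferrara et al. (2017), and the best bounds have been $n+1\leq\sat^*(n,\bowtie)\leq 6n-10$.

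We prove that $\sat^*(n,\bowtie)=6n-10$ for all $n\geq 51$, and we find all families of this size. We also prove that, for $n\geq 64$, every other induced-$\bowtie$-saturated family has at least $8n-38$ sets, which is best possible up to the additive constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$ and let $\Bn$ be the \emph{Boolean lattice} of all subsets of $[n]$ under inclusion. Two sets are \emph{incomparable} if neither contains the other. A \emph{chain} is a family with no incomparable pair, and an \emph{antichain} is a family in which all pairs are incomparable. A family $\F\subseteq\Bn$ contains an \emph{induced copy} of a poset $\mc{P}=(P,\preceq)$ if there is an injection $f:P\to\F$ for which $f(u)\subseteq f(v)$ holds exactly when $u\preceq v$.

Saturation problems ask how small a maximal structure avoiding a given pattern can be. For graphs, the classical result is that of Erd\H{o}s, Hajnal, and Moon~\cite{EHM}. Gerbner et al.~\cite{Gerbner} brought the question to the Boolean lattice, and the induced version is due to Ferrara et al.~\cite{Ferrara}.

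\begin{defn}[Ferrara et al.~\cite{Ferrara}]
A family $\F\subseteq\Bn$ is \emph{induced-$\mc{P}$-saturated} when
\begin{itemize}
\item $\F$ has no induced copy of $\mc{P}$, and
\item $\F\cup\{S\}$ has an induced copy of $\mc{P}$ for every $S\in\Bn\setminus\F$.
\end{itemize}
The least size of such a family is the \emph{induced saturation number} $\sat^*(n,\mc{P})$.
\end{defn}

Freschi et al.~\cite{Freschi} showed that $\sat^*(n,\mc{P})$ is either bounded or $\Omega(\sqrt{n})$, and Ivan and Jaffe~\cite{IJfour} recently finished determining its order of growth for all posets on at most four points. Exact values are much rarer. Martin, Smith, and Walker~\cite{MSW} gave lower bounds for antichains and for the diamond. These two problems were later solved by Bastide et al.~\cite{Bastide} and by Ivan and Jaffe~\cite{IJdiamond}, respectively.

Our subject is another of the posets studied in~\cite{Ferrara}, the \emph{butterfly} $\bowtie$. An induced butterfly consists of two incomparable sets that are both contained in each of two other incomparable sets. The first bounds for it were far apart.

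\begin{thm}[Ferrara et al.~\cite{Ferrara}]\label{thm:Ferrara}
For $n\geq 3$,
\[\lceil\log_2 n\rceil\leq\sat^*(n,\bowtie)\leq\binom{n}{2}+2n-1.\]
\end{thm}

Ivan raised the lower bound to a linear one, and showed that families with many singletons are larger still.

\begin{thm}[Ivan~\cite{Ivan}]\label{thm:Ivan}
Let $\F$ be induced-$\bowtie$-saturated in $\Bn$.
\begin{enumerate}[(a)]
\item We have $|\F|\geq n+1$.
\item If $\F$ has $k\geq 1$ singletons, then $|\F|\geq\binom{k}{2}+k(n-k)$.
\end{enumerate}
\end{thm}

Keszegh et al.~\cite{Keszegh} then found a linear construction, to which we give a name.

\begin{defn}
Let $K\subseteq[n]$ have three elements and put $R=[n]\setminus K$. For each of the six sets $I$ with $\emptyset\subsetneq I\subsetneq K$, choose a chain of $n-2$ sets that starts at $I$ and ends at $I\cup R$. The union of these six chains with $\{\emptyset,[n]\}$ is a \emph{majority family}.
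\end{defn}

A majority family has $6(n-2)+2=6n-10$ sets.

\begin{thm}[Keszegh et al.~\cite{Keszegh}]\label{thm:Keszegh}
For $n\geq 3$, $\sat^*(n,\bowtie)\leq 6n-10$.
\end{thm}

To our knowledge, neither $n+1$ nor $6n-10$ has been improved since. We close the gap between them for all $n\geq 51$. Theorem~\ref{thm:exact} gives the exact value together with the extremal families, and Theorem~\ref{thm:gap} shows that all other saturated families are considerably larger.

\begin{thm}\label{thm:exact}
For $n\geq 51$, $\sat^*(n,\bowtie)=6n-10$. The induced-$\bowtie$-saturated families of this size are exactly the majority families.
\end{thm}

\begin{thm}\label{thm:gap}
For $n\geq 64$, every induced-$\bowtie$-saturated family in $\Bn$ that is not a majority family has at least $8n-38$ sets.
\end{thm}

At the end of Section~\ref{sec:size} we give a saturated family with $8n-19$ sets, so the coefficient $8$ cannot be increased.

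Our method comes from the diamond bound of Martin, Smith, and Walker~\cite{MSW}. They take an extremal set of the family, alter it in one element $i$, and use saturation to obtain two sets of the family whose difference is exactly $\{i\}$. Different elements need different witnesses, so the family is large. We count witnesses for \emph{pairs} of elements, taking differences with a single fixed set. This gives a quadratic bound (Lemma~\ref{lem:pairs}), which a family of linear size can meet only by having a very restricted shape.

Section~\ref{sec:structure} contains the lemmas that hold for every saturated family, and Section~\ref{sec:size} uses them to prove Theorems~\ref{thm:exact} and~\ref{thm:gap}. The proofs do not depend on any of the results quoted above.

\section{Induced-$\bowtie$-saturated structure results}\label{sec:structure}

Throughout this section $\F$ is an induced-$\bowtie$-saturated family in $\Bn$, and its sets are called \emph{members}. We abbreviate $S\cup\{x\}$ to $S+x$ and $S\setminus\{x\}$ to $S-x$.

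Call a set $S\subseteq[n]$ \emph{high} if it contains two incomparable members, and \emph{low} if it is contained in two incomparable members. Supersets of high sets are high, and subsets of low sets are low. If $S$ is not high, then the members contained in $S$ form a chain. The words ``minimal'' and ``maximal'' always refer to inclusion.

The \emph{complementary family} $\{[n]\setminus A:A\in\F\}$ is also induced-$\bowtie$-saturated, and complementation exchanges high and low. So every statement below has a dual.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}[(a)]
\item No set is both high and low.
\item If $S\notin\F$, then there is a member $B$, incomparable with $S$, such that $B\cup S$ is low or $B\cap S$ is high. In particular, $\emptyset$ and $[n]$ are members.
\item Every set that is neither high nor low is a member.
\item Every minimal high set is a member and is the union of two incomparable members.
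\end{enumerate}
\end{lem}

\begin{proof}
If a set is both high and low, then the two members below it and the two members above it form an induced butterfly. This proves (a).

For (b), take an induced butterfly in $\F\cup\{S\}$, which necessarily uses $S$. If $S$ is one of its two bottom sets, let $B$ be the other. Then $B\cup S$ lies in both top sets and so is low. If $S$ is one of the top sets, let $B$ be the other top set. Then $B\cap S$ is high.

By (b), a set outside $\F$ is low or properly contains a high set. This gives (c), and with (a) it shows that minimal high sets are members. A minimal high set contains two incomparable members, and their union is high, so it equals that union.
\end{proof}

The next lemma produces a member for each element that can be added to a given member without making it high. For $A=\emptyset$ it is the argument behind Theorem~\ref{thm:Ivan}(a). It is also a counterpart of the observation in~\cite{MSW} that an antichain-saturated family contains every set lying in a gap of its chain partition.

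\begin{lem}\label{lem:step}
Let $\A$ be an antichain of members. For each $A\in\A$ and each $x\notin A$ such that $A+x$ is not high, there is a member $A^x\supseteq A+x$ that is not high. These members can be chosen so that different pairs $(A,x)$ receive different members, none of which lies in $\A$.
\end{lem}

\begin{proof}
Among the members $C$ such that $A\subseteq C$, $x\notin C$, and $C+x$ is not high, choose a maximal one. The set $A$ itself qualifies, so this is possible. We claim that $C+x$ is a member.

Suppose not, and apply Lemma~\ref{lem:basic}(b) to get a member $B$ incomparable with $C+x$. No subset of $C+x$ is high, so $B\cup(C+x)$ is low and hence not high. Therefore $B$ and $C$ are comparable. As $B$ is incomparable with $C+x$, this forces $C\subsetneq B$ and $x\notin B$. Now $B+x=B\cup(C+x)$ is not high, which contradicts the maximality of $C$.

Set $A^x=C+x$. The members contained in $A^x$ form a chain, so $A$ is the only set of $\A$ among them. Hence $A^x$ determines $A$, and $A^x\notin\A$. Finally, suppose $A^x=A^y$ with $x\neq y$. Then $A^x-x$ and $A^x-y$ are incomparable members inside $A^x$, which is impossible.
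\end{proof}

We now come to the key lemma. Theorem~\ref{thm:Ivan}(b) is an earlier count over pairs of elements, but it requires singletons in $\F$. Here smallest witnesses take the place of singletons, so that no hypothesis on $\F$ is needed.

\begin{lem}\label{lem:pairs}
Let $Y$ be maximal among the sets that are not high, and let $m=n-|Y|$. Then
\[|\F|\geq\binom{m}{2}+2m=\frac{m(m+3)}{2}.\]
Dually, if $X$ is minimal among the sets that are not low and $p=|X|$, then $|\F|\geq p(p+3)/2$.
\end{lem}

\begin{proof}
It is enough to prove the first statement. Let $x\notin Y$. The set $Y+x$ is high, so it contains a minimal high set $X_x$, which is a member. Since $Y$ is not high, $X_x\setminus Y=\{x\}$. Among all members $B$ with $B\setminus Y=\{x\}$, let $B_x$ be one of least size.

We first observe that
\begin{equation}\label{eq:smaller}
\text{every minimal high set $Z$ with $Z\setminus Y=\{x\}$ has $|Z|>|B_x|$.}
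\end{equation}
Indeed, $Z$ is the union of two incomparable members. One of them contains $x$, and it is a proper subset of $Z$ whose difference with $Y$ is $\{x\}$.

It follows that $B_x$ is not high, since a minimal high subset of $B_x$ would contain $x$ and violate~\eqref{eq:smaller}. So the sets $B_x$ and $X_x$, for $x\notin Y$, are $2m$ distinct members, each with exactly one element outside $Y$. Moreover, the sets $B_x$ form an antichain, because $B_x$ is the only one of them that contains $x$. We apply Lemma~\ref{lem:step} to this antichain.

Now consider a pair $\{x,y\}$ of elements outside $Y$, named so that $|B_x|\leq|B_y|$. We assign to it a member $Z_{xy}$ that contains both $x$ and $y$.

If $B_x+y$ is not high, let $Z_{xy}$ be the member $(B_x)^y$ given by Lemma~\ref{lem:step}.

If $B_x+y$ is high, let $Z_{xy}$ be a minimal high subset of it. Then $y\in Z_{xy}$, because $B_x$ is not high. If we had $x\notin Z_{xy}$, then $Z_{xy}\setminus Y=\{y\}$ and $|Z_{xy}|\leq|B_x|\leq|B_y|$, contrary to~\eqref{eq:smaller} for the element $y$. Thus $Z_{xy}\setminus Y=\{x,y\}$.

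The members of the first kind are not high, and they are distinct by Lemma~\ref{lem:step}. The members of the second kind are high, and they are distinguished by their differences with $Y$. All of them have at least two elements outside $Y$. So we have found $\binom{m}{2}$ members in addition to the previous $2m$.
\end{proof}

\section{Induced-$\bowtie$-saturated size results}\label{sec:size}

We begin by checking the construction behind Theorem~\ref{thm:Keszegh}. The argument is that of Keszegh et al.~\cite{Keszegh}, and we include it because we need it for every choice of the six chains.

\begin{prop}\label{prop:majority}
For $n\geq 3$, every majority family is induced-$\bowtie$-saturated.
\end{prop}

\begin{proof}
Two incomparable sets of the family lie in different chains, so they meet $K$ in different nonempty proper subsets. Their union therefore has at least two elements of $K$, and their intersection has at most one. Hence there is no induced butterfly.

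Let $S$ be a set outside the family, and write $K=\{i,j,\ell\}$. The complementary family of a majority family is again a majority family, so we may assume that $S\subseteq R+i$. The chain from $\{i\}$ to $R+i$, together with $\emptyset$, is a maximal chain of subsets of $R+i$. So it contains a set $B$ incomparable with $S$. Then $S$, $B$, $[n]-j$, and $[n]-\ell$ form an induced butterfly.
\end{proof}

Both of our main theorems are consequences of the following bound.

\begin{thm}\label{thm:technical}
Let $n\geq 3$ and let $\F$ be an induced-$\bowtie$-saturated family in $\Bn$ that is not a majority family. Then
\[|\F|\geq\min\left\{8n-38,\ \frac{(n+1)(n-5)}{8}\right\}.\]
\end{thm}

\begin{proof}
Assume that $|\F|<(n+1)(n-5)/8$. We must show that $|\F|\geq 8n-38$. The hypotheses on $\F$ hold for its complementary family as well.

\bigskip
\noindent{\bf Part 1: Every set is high or low.}
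If $m\geq(n-5)/2$, then $m(m+3)/2\geq(n+1)(n-5)/8$. So the numbers $m$ and $p$ in Lemma~\ref{lem:pairs} satisfy $2m\leq n-6$ and $2p\leq n-6$. That is,
\begin{equation}\label{eq:sizes}
|Y|\geq\frac{n}{2}+3\qquad\text{and}\qquad|X|\leq\frac{n}{2}-3
\end{equation}
for every maximal non-high set $Y$ and every minimal non-low set $X$.

Suppose that $M$ is neither high nor low, and choose such sets with $X\subseteq M\subseteq Y$. By~\eqref{eq:sizes} there are distinct $x,y\in Y\setminus X$. The sets $X+x$ and $X+y$ are neither high nor low, so they are members by Lemma~\ref{lem:basic}(c). They are incomparable and contained in $Y$, which is a contradiction.

Thus every set is either high or low, and~\eqref{eq:sizes} applies to every maximal low set $Y$ and every minimal high set $X$. A set with at least $n-1$ elements does not lie in two incomparable sets, so all such sets are high.

\bigskip
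\noindent{\bf Part 2: Counting members.}
Let $\G$ be the family of members that are proper subsets of some minimal high set. All sets in $\G$ are low. By Lemma~\ref{lem:basic}(d), every minimal high set is the union of two incomparable sets of $\G$.

Let $\A$ be the family of maximal sets of $\G$ and put $a=|\A|$. The members below any one set of $\A$ form a chain, so $\G$ is covered by $a$ chains. Hence
\begin{equation}\label{eq:width}
\text{every antichain in $\G$ has at most $a$ sets.}
\end{equation}
In particular, $a\geq 2$ and $\emptyset\notin\A$. Let $a'$ be the number defined in the same way for the complementary family, and put $k=a+a'$.

For a low set $S$, let $N(S)$ be the set of all $x\notin S$ such that $S+x$ is high. If $x\in N(S)$, then $S+x$ contains a minimal high set, and this set contains $x$. Writing it as a union of two sets of $\G$, we obtain $W_x\in\G$ with $W_x\setminus S=\{x\}$. The sets $W_x$, for $x\in N(S)$, form an antichain. We use this in two ways.
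\begin{enumerate}[(i)]
\item If $S$ is a maximal low set, then $N(S)=[n]\setminus S$, so $n-|S|\leq a$ by~\eqref{eq:width}. Dually, every minimal high set has at most $a'$ elements. Hence $|A|\leq a'-1$ for all $A\in\A$.
\item If $S=A\in\A$, then no $W_x$ contains $A$, because $A$ is maximal in $\G$. So $A$ can be added to the antichain, and $|N(A)|\leq a-1$.
\end{enumerate}

For $A\in\A$, let $v(A)$ be the number of $x\notin A$ such that $A+x$ is low. By (i) and (ii),
\[v(A)=n-|A|-|N(A)|\geq n-k+2.\]
Also, $A$ is contained in a maximal low set $Y$ and is properly contained in a minimal high set $X$. So~\eqref{eq:sizes} gives
\[v(A)\geq|Y|-|A|\geq|Y|-|X|+1\geq 7.\]

By Lemma~\ref{lem:step}, the empty set, the sets $A\in\A$, and the sets $A^x$ are distinct low members. Their number is
\[1+\sum_{A\in\A}\bigl(1+v(A)\bigr)\geq 1+a\max\{n-k+3,\,8\}.\]
Dually, there are at least $1+a'\max\{n-k+3,\,8\}$ high members. No member is both high and low, so
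\begin{equation}\label{eq:count}
|\F|\geq 2+k\max\{n-k+3,\,8\}.
\end{equation}

If $8\leq k\leq n-5$, then
\[k(n-k+3)=8(n-5)+(k-8)(n-5-k)\geq 8(n-5).\]
If $k>n-5$, then $8k>8(n-5)$. So whenever $k\geq 8$, inequality~\eqref{eq:count} yields $|\F|\geq 8n-38$, as required.

\bigskip
\noindent{\bf Part 3: The case $k\leq 7$.}
We show that in this case $\F$ is a majority family, contrary to hypothesis. Passing to the complementary family if necessary, we may assume that $a\leq 3$.

Call the minimal sets of $\G\setminus\{\emptyset\}$ \emph{atoms}. Since the sets in $\G$ are low, each nonempty one contains exactly one atom. Consequently, sets of $\G$ that contain different atoms are incomparable.

Let $L$ be an atom and let $x\in L$. The high set $[n]-x$ contains a minimal high set, and hence it contains two incomparable sets of $\G$. Neither of them contains $L$, so there are at least two atoms. If there were exactly two, this argument would give an incomparable pair in $\G$ above each of them, and so an antichain of four sets. By~\eqref{eq:width}, there are therefore exactly three atoms $L_1,L_2,L_3$.

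Two incomparable sets of $\G$ cannot contain the same atom, since with the other two atoms they would form an antichain of four sets. Thus every minimal high set contains two atoms. Conversely, any set containing two atoms is high. So
\[\text{$S$ is high if and only if $S$ contains at least two of $L_1,L_2,L_3$.}\]
Since $[n]-x$ is high for every $x$, the atoms are pairwise disjoint.

Let $u$ and $w$ be elements of different atoms. The set $[n]\setminus\{u,w\}$ is not high, so it is low. The only incomparable pair of sets containing it is $[n]-u$ and $[n]-w$, so these two sets are members. Hence $[n]-u$ is a member for every $u\in L_1\cup L_2\cup L_3$. If one atom had two elements $u$ and $u'$, then $[n]\setminus\{u,u'\}$ would be low. This is impossible, because that set contains the other two atoms.

So the atoms are singletons. Let $K$ be their union and put $R=[n]\setminus K$. We have shown that $\{i\}$ and $[n]-i$ are members for each $i\in K$, and that a set is high exactly when it has at least two elements of $K$.

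Fix $i\in K$. A nonempty member $B\subseteq R$ would be incomparable with $\{i\}$, which would make $B+i$ high. A member $B$ with $K\subseteq B\neq[n]$ would be incomparable with $[n]-i$, which would make $B-i$ low. Both are impossible. Thus every member other than $\emptyset$ and $[n]$ meets $K$ in a set $I$ with $|I|\in\{1,2\}$.

If $|I|=1$, then the members that meet $K$ in $I$ lie inside the low set $I\cup R$, so they form a chain. If $|I|=2$, then they contain the high set $I$, and again they form a chain. Extending these six chains, we see that $\F$ is contained in a majority family. That family has no induced butterfly by Proposition~\ref{prop:majority}. As $\F$ is saturated, the two families are equal.
\end{proof}

\begin{pfct}{Theorem~\ref{thm:exact}}
Majority families have $6n-10$ sets and are saturated by Proposition~\ref{prop:majority}. For $n\geq 51$ we have $8n-38>6n-10$ and
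\[(n+1)(n-5)-8(6n-10)=n^2-52n+75>0.\]
So by Theorem~\ref{thm:technical}, every other saturated family has more than $6n-10$ sets.
\end{pfct}

\begin{pfct}{Theorem~\ref{thm:gap}}
For $n\geq 64$ we have
\[(n+1)(n-5)-8(8n-38)=n^2-68n+299>0,\]
so the minimum in Theorem~\ref{thm:technical} equals $8n-38$.
\end{pfct}

The following example shows that Theorem~\ref{thm:gap} is within $19$ of the truth.

\begin{prop}\label{prop:second}
For $n\geq 4$, there is an induced-$\bowtie$-saturated family in $\Bn$ that has $8n-19$ sets and is not a majority family.
\end{prop}

\begin{proof}
Put $R=[n]\setminus[4]$. For each of the eight sets
\[I=\{1\},\ \{2\},\ \{3\},\ \{4\},\ \{1,4\},\ \{2,4\},\ \{3,4\},\ \{1,2,3\},\]
choose a chain $\mc{C}_I$ of $n-3$ sets from $I$ to $I\cup R$. Let $\F$ consist of these chains together with $\emptyset$, $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and $[n]$. Then $|\F|=8(n-3)+5=8n-19$. This family has four singletons, whereas a majority family has three.

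Two incomparable sets of $\F$ meet $[4]$ in different nonempty sets, so their union has at least two elements of $[4]$. The sets of $\F$ that contain two given elements of $[4]$ form a chain, so the intersection of two incomparable sets of $\F$ has at most one element of $[4]$. Hence $\F$ has no induced butterfly.

Now let $S\notin\F$. There are three cases.

If $S\subseteq R+i$ for some $i\in[4]$, then $S$ is incomparable with some $B\in\mc{C}_{\{i\}}$. The set $R+i$ is contained in two incomparable sets of $\F$, and these form an induced butterfly with $S$ and $B$.

If $S$ contains distinct $i,j\in[3]$, note that the sets of $\F$ containing $\{i,j\}$ form a maximal chain from $\{i,j\}$ to $[n]$. So one of them, say $B$, is incomparable with $S$. Then $\{i\}$, $\{j\}$, $S$, and $B$ form an induced butterfly.

Otherwise $S\cap[4]=\{i,4\}$ for some $i\in[3]$, and $S$ is incomparable with some $B\in\mc{C}_{\{i,4\}}$. Then $\{i\}$, $\{4\}$, $S$, and $B$ form an induced butterfly.
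\end{proof}

\section{Conclusion}

Theorem~\ref{thm:exact} needs some lower bound on $n$. For $n=4$ and $n=5$, the upper bound in Theorem~\ref{thm:Ferrara} is $13$ and $19$, respectively, which is less than $6n-10$. For $n=6$ the two upper bounds agree. Our proof does not determine $\sat^*(n,\bowtie)$ for $n\leq 50$, and we ask whether
\[\sat^*(n,\bowtie)=\min\left\{6n-10,\ \binom{n}{2}+2n-1\right\}\]
holds for all $n\geq 3$. We also ask whether $8n-19$ is the second smallest size of an induced-$\bowtie$-saturated family when $n$ is large.

The butterfly is the complete bipartite poset $K_{2,2}$, and $\sat^*(n,K_{s,t})$ is known to be linear in $n$ for all fixed $s,t\geq 2$~\cite{Liu,IJsums}. Our count uses the fact that the members below a low set form a single chain, and this has no direct analogue when $s>2$. It would be interesting to know whether $\sat^*(n,K_{s,t})$ is always given by a linear function of $n$ once $n$ is large.

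\end{document}
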